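\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[CR rigidity of links]{CR rigidity of links of analytic varieties in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a complex analytic variety in $\C^N$ of dimension $n+1\ge2$ is determined by the local CR geometry of its intersection with a sphere. Our main result is that, apart from finitely many radii for each variety, every local CR equivalence between two such links comes from a biholomorphism of the balls, unless on one of the varieties $\|z\|^2$ is a polynomial of degree at least two in another Hermitian form. Varieties of the latter kind are true exceptions. They occur only in codimension at least $n(n+1)/2$, and we solve the equivalence problem for their general links as well. As an application, outside this class an isolated singularity of any codimension is determined up to a unitary map by the CR structure at one point of its Milnor link. Ebenfelt, Huang and Zaitsev had proved this in codimension less than $n/2$.
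\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $X\subset\C^N$ is an irreducible, locally closed complex analytic variety of dimension $n+1\ge2$ and codimension $d=N-n-1$. We write $\bB_\eps$ and $\bS_\eps$ for the ball and the sphere of radius $\eps$ about the origin, which need not lie on $X$. The {\em link} $M_\eps$ of $X$ is the set of regular points of $X$ at which $X$ meets $\bS_\eps$ transversally. It is a real-analytic strictly pseudoconvex hypersurface in $X$. If $0$ is an isolated singular point of $X$ and $\eps$ is small, it is the Milnor link. Objects attached to a second variety $X'\subset\C^N$ carry a prime. Ebenfelt, Huang and Zaitsev \cite{EHZ1} raised the following question.
\medskip

\noindent(Q) {\em If the links of $X$ and $X'$ are CR equivalent near some pair of points, is $X$ carried to $X'$ by a biholomorphism of the balls?}
\medskip

\noindent They proved that this is so when $d<n/2$, and they noted that the Whitney map gives a counterexample with $d=n$. The next two examples show two different ways in which (Q) fails in high codimension.

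\begin{Ex}\label{ex-radii}
Fix positive numbers $a_1,\dots,a_j$, and put $t=\|x\|^2$ for $x\in\C^{n+1}$. For small $\delta>0$,
$$t+t^2+\dots+t^{j+1}+\delta|x_1|^2(t-a_1)\cdots(t-a_j)$$
is a polynomial in $|x_1|^2,\dots,|x_{n+1}|^2$ with positive coefficients. It is thus the squared norm of a monomial embedding of $\C^{n+1}$. The image $X$ is not a plane, yet its links of radii $(a_i+\dots+a_i^{j+1})^{1/2}$ are spheres. So (Q) can fail at any prescribed finite set of radii.
\end{Ex}

\begin{Ex}\label{ex-radial}
Let $h(t)=b_1t+\dots+b_kt^k$ be a nonzero polynomial with $b_i\ge0$. The map $z\mapsto(\sqrt{b_1}\,z,\sqrt{b_2}\,z^{\otimes2},\dots,\sqrt{b_k}\,z^{\otimes k})$ has squared norm $h(\|z\|^2)$. Hence it identifies {\em every} link of a variety, locally, with a link of its image. For $\C^{n+1}$ and $h(t)=t^2$ the image is the Veronese cone. This is an isolated singularity of codimension $n(n+1)/2$ all of whose links are locally spherical.
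\end{Ex}

The second example suggests a definition.

\begin{Def}\label{def-radial}
The variety $X$ is {\em radial} if, on some nonempty open set of its regular points,
\begin{equation}\label{eq-radial}
\|z\|^2=h(s),\qquad s=\sum_{j=1}^l\pm|f_j|^2,
\end{equation}
where $h$ is a real polynomial of degree at least two and the $f_j$ are holomorphic functions that are algebraic over the field generated by the coordinates $z_1|_X,\dots,z_N|_X$.
\end{Def}

The rigidity theorems that bear on (Q) go back to Webster \cite{W2}, who treated codimension one, and to Faran \cite{Fa} and Huang \cite{H2}, who treated spherical links with $d<n$. The theorem of \cite{EHZ1} was extended to hyperquadrics in \cite{EHZ2,ES}. In all of these results the codimension is less than $n$. With no bound on the codimension, Scherk \cite{Sch} showed that the {\em global} CR structure of a Milnor link determines the analytic type of a normal singularity. This says nothing about the embedding, and the CR structure may depend on both the embedding and the radius (see \cite{dFT}). For irreducible cones, Davidson, Ramsey and Shalit \cite{DRS} showed that biholomorphic equivalence inside the ball implies unitary equivalence.

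We shall prove that the two examples account for every failure of (Q), in every dimension and codimension.

\begin{Thm}\label{thm-main}
For every $X$ there is a finite set $E(X)\subset(0,\infty)$ such that the following holds. Suppose that $X$ and $X'$ are not radial, and let $\eps\notin E(X)$ and $\eps'\notin E(X')$. Then every germ of a smooth CR diffeomorphism $(M_\eps,p)\to(M'_{\eps'},p')$ is the restriction of a linear fractional biholomorphism $\bB_\eps\to\bB_{\eps'}$, which sends $(X,p)$ onto $(X',p')$.

A variety of codimension $d<n(n+1)/2$ is never radial.
\end{Thm}

The bound in the last sentence is sharp by Example~\ref{ex-radial}. The varieties of Example~\ref{ex-radii} are not radial (see \S\ref{sec-radial}), so finiteness of $E(X)$ is the most that can be asserted in general. For radial varieties the answer to (Q) is given by Theorem~\ref{thm-root} below.

Since $E(X)$ is finite, Theorem~\ref{thm-main} applies to all Milnor links of small radius. Let $(X,0)$ and $(X',0)$ be irreducible germs with an isolated singular point. For small radii, $X\cap\bB_\eps$ and $X'\cap\bB_{\eps'}$ are closed irreducible subvarieties of the balls, singular only at $0$. The biholomorphism given by the theorem sends an open piece of the first into the second, so it maps the first onto the second. It therefore fixes $0$ and is linear. We obtain the following.

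\begin{Cor}\label{cor-milnor}
Let $(X,0),(X',0)\subset(\C^N,0)$ be irreducible isolated singularities of dimension at least two and of any codimension, neither of them radial. If $\eps$ and $\eps'$ are sufficiently small, then every local CR equivalence between $M_\eps$ and $M'_{\eps'}$ has the form $(\eps'/\eps)U$ with $U$ unitary, and this map sends $(X,0)$ onto $(X',0)$.
\end{Cor}

Now take $X'=X$. The stabilizer of $(X,0)$ in $GL(N,\C)$ is an algebraic group. If it contains $\lambda U$ with $|\lambda|\ne1$, then it contains all scalars, since a monomial relation among the eigenvalues of $\lambda U$ has total degree zero. This settles the dependence of the Milnor link on its radius.

\begin{Cor}
Let $(X,0)$ be as in Corollary~{\rm\ref{cor-milnor}}. For small $\eps$, every CR diffeomorphism between connected open pieces of $M_\eps$ is the restriction of a unitary map. Unless $X$ is a cone, links of distinct small radii are nowhere locally CR equivalent.
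\end{Cor}

The proof of Theorem~\ref{thm-main} is finished in \S\ref{sec-proofs}. In place of the Gauss equation used in \cite{EHZ1}, it relies on an irreducibility theorem for the family of Segre varieties of the link. An outline is given at the end of the next section.

\section{Further results}

We shall see that the degree of $h$ in \eqref{eq-radial} is bounded in terms of $X$. A function $s$ for which this degree is maximal will be called a {\em root} of $X$. If $X$ is not radial, its root is $s=\|z\|^2$. We fix a root for each $X$. Since the $f_j$ are algebraic, $s$ has local branches at all points of $X$ outside a proper subvariety. The next theorem includes the radial case.

\begin{Thm}\label{thm-root}
For every $X$ there is a finite set $E(X)\subset(0,\infty)$ such that the following holds. Let $\eps\notin E(X)$ and $\eps'\notin E(X')$, and let $s$ and $s'$ be branches of the roots at points $p\in M_\eps$ and $p'\in M'_{\eps'}$. A biholomorphic germ $g\colon(X,p)\to(X',p')$ sends $M_\eps$ into $M'_{\eps'}$ if and only if
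\begin{equation}\label{eq-root}
s'\circ g-s'(p')=\pm|u|^2\big(s-s(p)\big)
\end{equation}
for some holomorphic function $u$ with $u(p)\neq0$.
\end{Thm}

A priori the factor on the right of \eqref{eq-root} is only real-analytic. The theorem says that $s-s(p)$ plays the part that the diastasis plays in Calabi's rigidity theorem \cite{C}: a CR equivalence must preserve it up to the squared modulus of a holomorphic function.

The method also applies to maps from a link into a sphere of any dimension. When $X$ is a plane, the following statement is the rationality theorem of Forstneri\v c \cite{Fo} for smooth maps.

\begin{Thm}\label{thm-rational}
Suppose that $X$ is not radial and $\eps\notin E(X)$. Then every smooth CR map from a connected open subset of $M_\eps$ into a sphere is the restriction of a rational map on $\C^N$.
\end{Thm}

Our last result has no exceptional radii. It shows that the codimension relevant for rigidity is that of the largest Zariski tangent space.

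\begin{Thm}\label{thm-tangent}
Let $\Omega$ be a connected normal complex space of dimension $n+1\ge2$, and let $M$ be a nonempty smooth real hypersurface in its regular part. Let $f,g\colon\Omega\to\C^N$ be holomorphic maps that are immersive along $M$ and send $M$ into $\bS_1$. Suppose that each of them has, at some point of $\Omega$, a differential of rank greater than $N-n$ on the Zariski tangent space. Then $g=\Phi\circ f$ for an automorphism $\Phi$ of $\bB_1$.
\end{Thm}

For smooth $\Omega$ the hypothesis reads $d<n$, which is sharp by the Whitney map. For singular $\Omega$ it allows arbitrarily large codimension. A CR diffeomorphism between compact links extends holomorphically across them \cite{Le,P}. By the Hartogs theorem it then extends to a biholomorphism between the normalizations of the varieties they bound. This gives the following.

\begin{Cor}\label{cor-global}
Let $X$ and $X'$ be closed in a neighborhood of $\ov{\bB}_1$, irreducible in $\bB_1$, and smooth and transversal to $\bS_1$ along $\bS_1$. Suppose that each has a normal point in $\bB_1$ whose Zariski tangent space has codimension less than $n$; for instance, a normal singularity of embedding dimension $N$. Then every CR diffeomorphism $M_1\to M_1'$ extends to an automorphism of $\bB_1$.
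\end{Cor}

Normality cannot be dropped. For $0<b<1$, the images of $\C^{n+1}$ under $x\mapsto(\sqrt b\,x^{\otimes2},\sqrt{1-b}\,x^{\otimes3})$ in the space of symmetric tensors have full embedding dimension at $0$. Their links are spheres, but they are pairwise inequivalent under automorphisms of the ball.

The paper is organized as follows. Let $Z$ be the Zariski closure of $X$. The complexified link lies in the divisor $\{\la z,w\ra=\eps^2\}$ of $Z\times\ov Z$, whose fibers are the Segre varieties. After fixing notation in \S\ref{sec-prelim}, we show in \S\ref{sec-alg} that a local CR equivalence extends to an algebraic correspondence between $Z$ and $Z'$, on which the two divisors have a common component. No algebraicity of $X$ is needed. Rigidity follows if the divisors are irreducible. Since the correspondence is unknown and may depend on $\eps$, we need irreducibility on $\tilde Z\times\ov{\tilde Z}$ for {\em all} branched covers $\tilde Z\to Z$ at once, which Bertini's theorem does not provide. This is the content of Theorem~\ref{thm-prime}. It has two ingredients, and both use the positivity of $\|z\|^2$. In \S\ref{sec-radial} we show that if $\la z,w\ra$ is a composite function of $z$ for generic $w$, then $X$ is radial. In \S\ref{sec-prime} we exclude branching by moving to a non-real level. Theorem~\ref{thm-tangent} is proved in \S\ref{sec-tangent}.

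\section{Preliminaries}\label{sec-prelim}

We write $\la z,w\ra=\sum z_i\bar w_i$, and $\ov Y$ for the conjugate of a variety $Y$. ``Generic'' means outside a proper Zariski closed subset.

Let $Y_1$ and $Y_2$ be irreducible algebraic varieties. A prime divisor in $Y_1\times\ov Y_2$ is {\em horizontal} if it dominates both factors. Otherwise it is {\em vertical}, that is, of the form $B\times\ov Y_2$ or $Y_1\times\ov B$. The horizontal part of the divisor of a rational function depends only on the function fields of $Y_1$ and $Y_2$. By the K\"unneth formula, the rational functions without horizontal poles are the finite sums $\sum f_j(z)\ov{g_j(w)}$ with $f_j$ and $g_j$ rational. We call them {\em kernels}.

When $Y_1=Y_2$ has function field $F$, the ring of kernels is $\cR(F)=F\otimes_\C\ov F$. It carries the involution $\kappa^*(z,w)=\ov{\kappa(w,z)}$. A kernel is {\em Hermitian} if $\kappa^*=\kappa$, or equivalently if it has the form $\sum\pm f_j(z)\ov{f_j(w)}$. A kernel is determined by its restriction to the diagonal $w=z$, and we write $|f|^2$ also for the kernel $f(z)\ov{f(w)}$.

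\begin{Lem}\label{lem-kernel}
Let $\kappa\ne0$ be a rational function on $Y_1\times\ov Y_2$.
\begin{enumerate}
\item[(i)] If the horizontal divisor of $\kappa$ is zero, then $\kappa=f(z)\ov{g(w)}$. If $\kappa$ is also Hermitian, then $\kappa=\pm|u|^2$.
\item[(ii)] If $\kappa$ is a kernel whose horizontal divisor is divisible by $l$, then $\kappa=\tau^lf(z)\ov{g(w)}$ for some kernel $\tau$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may take $Y_1$ and $Y_2$ smooth and projective. In (i), the divisor of $\kappa$ is $B_1\times\ov Y_2+Y_1\times\ov B_2$. Restriction to generic slices shows that $B_1$ and $B_2$ are principal, so $\kappa=f\bar g$. If $\kappa$ is Hermitian, then $g$ is a real multiple of $f$. In (ii), let $lD$ be the horizontal divisor. The restrictions of $\mathcal O(D)$ to the slices $\{z\}\times\ov Y_2$ differ by $l$-torsion points of the Picard variety, so they are all isomorphic. By the seesaw theorem, $D$ is linearly equivalent to a vertical divisor. Thus $D$ is the horizontal divisor of a kernel $\tau$, and (i) applies to $\kappa/\tau^l$.
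\end{proof}

The Zariski closure $Z\subset\C^N$ of $X$ is irreducible, of dimension $m\ge n+1\ge2$. Every nonempty open subset of $X$ or of $M_\eps$ is Zariski dense in $Z$. We put
$$\varphi(z,w)=\la z,w\ra\in\cR(\C(Z)),\qquad\varphi_w=\la\cdot,w\ra.$$
A finite extension $F$ of $\C(Z)$ embeds over $\C(Z)$ into the field of meromorphic germs at a generic point of $X$. Hence $X$ is radial if and only if $\varphi=h(s)$ with $\deg h\ge2$ and $s\in\cR(F)$ Hermitian, for some such $F$.

Given $F$, we let $P$ be the normalization in $F$ of the projective closure of $Z$, and $\zeta\colon P\to\bP^N$ the resulting finite map. We put $P^\circ=\zeta^{-1}(\C^N)$, and we let $H=\sum\mu_jH_j$ be the pullback of the hyperplane at infinity. The divisor $H$ is ample and connected. Points of $\zeta(H)$ are lines in the linear span of $Z$, so it makes sense to speak of their being orthogonal.

The following is a standard variant of Calabi's argument \cite{C}.

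\begin{Lem}\label{lem-calabi}
Let $f,g$ be holomorphic maps from a connected manifold to $\C^N$, and let $u\not\equiv0$ be a holomorphic function. Suppose that $\eps'^2-\|g\|^2=|u|^2(\eps^2-\|f\|^2)$ and that $\|f\|<\eps$ somewhere. Then $g=\Phi\circ f$ for a linear fractional biholomorphism $\Phi\colon\bB_\eps\to\bB_{\eps'}$.
\end{Lem}

\begin{proof}
By polarization, the vectors $u(x)(\eps,f(x))$ and the vectors $(\eps',g(x))$ have the same mutual products for the Hermitian form of signature $(1,N)$. The span of each family contains a positive vector and is therefore nondegenerate. So the correspondence between the two families is an isometry of their spans. It extends to an element of $U(1,N)$, which induces $\Phi$.
\end{proof}

\section{Extension to the Zariski closure}\label{sec-alg}

The use of Segre varieties to prove algebraicity is due to Webster \cite{W1}, and in positive codimension to Huang \cite{H1}. Our source is not algebraic, and we combine that idea with Siegel's counting argument \cite{Si}.

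\begin{Pro}\label{pro-alg}
Let $M$ be a smooth real hypersurface in a connected complex manifold $\Omega$ of dimension at least two. Let $e=(f,g,e')\colon\Omega\to\C^{N}\times\C^{N'}\times\C^{N''}$ be holomorphic, with $f$ immersive along $M$ and with $\|f\|=\eps$, $\|g\|=\eps'$ on $M$. Let $W$ be the Zariski closure of $e(\Omega)$, and regard
$$r=\eps^2-\la f,f\ra,\qquad r'=\eps'^2-\la g,g\ra$$
as kernels on $W\times\ov W$. If $q\in M$ and $e(q)$ is a smooth point of $W$, then $r$ and $r'$ vanish on a common horizontal prime divisor through $(e(q),e(q))$. Moreover, the components of $g$ are algebraic over the field generated by those of $f$.
\end{Pro}

Such points $q$ are dense in $M$. The proposition rests on the following lemma.

\begin{Lem}\label{lem-alg}
Let $(A_0,a_0)$ be a germ of a complex submanifold of $\C^K$, and assume that its Zariski closure $W$ is smooth at $a_0$. Let $(Y,y_0)$ be a germ of a complex manifold. Let $r(a,y)$ and $r'(a,y)$ be holomorphic on $\C^K\times Y$ and affine in $a$. Assume that at $(a_0,y_0)$ we have $r=0$, $d_yr\neq0$, $d_ar|_{A_0}\ne0$, and
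\begin{equation}\label{eq-levi}
d_ar(\xi)=d_yr(\eta)=0,\qquad d_ad_yr(\xi,\eta)\neq0
\end{equation}
for some $\xi\in T_{a_0}A_0$ and $\eta\in T_{y_0}Y$. If $r'$ vanishes on the germ of $\{r=0\}$ in $A_0\times Y$, then it vanishes on the germ of $\{r=0\}$ in $W\times Y$.
\end{Lem}

\begin{proof}
Choose a small polydisc about $y_0$, with coordinates $y_1,\dots,y_l$, and a neighborhood $O$ of $a_0$ in $\C^K$, such that for $a\in O$ we have $r_{y_l}\neq0$ and $Q_a=\{y:r(a,y)=0\}$ is a graph over the first $l-1$ coordinates. Then
$$\hat A=\{a\in O: r'(a,\cdot)\equiv0\text{ on }Q_a\}$$
is an analytic set containing $A_0$. We must show that it contains $(W,a_0)$.

For fixed $y$, let $\Pi_y$ be the hyperplane $\{a:r(a,y)=0\}$. The vector fields $L_j=r_{y_l}\partial_{y_j}-r_{y_j}\partial_{y_l}$ span the tangent spaces of $Q_a$, and their coefficients are affine in $a$. A point $a\in O\cap\Pi_y$ lies in $\hat A$ if and only if $L_{j_1}\cdots L_{j_i}r'(a,y)=0$ for all $i\geq0$ and all indices. Hence {\em $\hat A\cap\Pi_y$ is the intersection of $O$ with an algebraic set}.

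Let $A$ be an irreducible component of the germ $(\hat A,a_0)$ that contains $A_0$, and let $D=\dim A$. Let $y$ move along a curve in $Q_{a_0}$ tangent to $\eta$. By \eqref{eq-levi}, the hypersurfaces $A_0\cap\Pi_y$ have distinct tangent spaces at $a_0$. So the germs $A\cap\Pi_y$ have, altogether, uncountably many distinct irreducible components, all of dimension $D-1$. Only finitely many of these lie in other components of $\hat A$. Each of the rest is a component of some $\hat A\cap\Pi_y$, and is thus a branch at $a_0$ of an algebraic variety of dimension $D-1$. Infinitely many of these varieties have the same degree $\delta$.

Suppose that a polynomial of degree at most $\nu$ lies in $\mathfrak m_A^{\delta\nu+1}$, where $\mathfrak m_A$ is the maximal ideal of $\mathcal O_{A,a_0}$. It then vanishes on each of these branches. Otherwise, cutting by $D-2$ generic hyperplanes through $a_0$, we would obtain a curve of degree at most $\delta$ on which it has an isolated zero of order greater than $\delta\nu$, against B\'ezout's theorem. Since it vanishes on infinitely many hypersurfaces of the irreducible germ $A$, it vanishes on $A$. The polynomials of degree at most $\nu$, restricted to $A$, therefore form a space of dimension at most $\dim\mathcal O_{A,a_0}/\mathfrak m_A^{\delta\nu+1}=O(\nu^D)$. So the Zariski closure $V$ of $A$ has dimension $D$, and $A$ is a branch of $V$.

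Let $\pi\colon\tilde V\to V$ be the normalization, so that $A=\pi(\tilde V,\tilde a_0)$ for some point $\tilde a_0$. Choose an irreducible germ at $\tilde a_0$ that maps onto $A_0$, and let $\tilde W$ be its Zariski closure. Then $\pi(\tilde W)=W$. The finite map of germs $(\tilde W,\tilde a_0)\to(W,a_0)$ is onto, because the target is irreducible and has the same dimension as the source. Thus $(W,a_0)\subset A$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{pro-alg}}]
Write $\|f\|^2-\eps^2=b\rho$ with $\rho$ a defining function of $M$. The complex Hessian of $\|f\|^2$ is positive on the complex tangent space of $M$, so $b\neq0$ on $M$. Hence $\|f\|^2-\eps^2$ is itself a defining function, with positive Levi form. By complexification, $r'$ vanishes on $\{r=0\}$ near $(q,q)$ in $\Omega\times\ov\Omega$.

Let $A_0=e(\Omega,q)$. Apply Lemma~\ref{lem-alg} with $Y=\ov A_0$. Then apply it again in the other variable, to $\ov A_0$ and $Y=(W,e(q))$. We find that $r'$ vanishes on the germ of $\{r=0\}$ in $W\times\ov W$. Both partial differentials of $r$ are nonzero there, so the Zariski closure of this germ is a horizontal prime divisor.

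For the last statement, omit $e'$. Restricting to the diagonal, we see that $\|f\|=\eps$ implies $\|g\|=\eps'$ on $W$ near $e(q)$. So $g$ embeds the fiber of $f\colon W\to\C^N$ through $e(q)$ into a sphere near that point. The fiber has dimension zero there, and $f$ is generically finite on $W$.
\end{proof}

\section{Decompositions of the Hermitian product; radial varieties}\label{sec-radial}

In this section $F$ is a finite extension of $\C(Z)$, and $P$, $P^\circ$, $H$, $\zeta$ are as in \S\ref{sec-prelim}.

\begin{Lem}\label{lem-stein}
Let $Y$ be either $Z$ or the cone in $\C^N$ over $\zeta(H_j)$ for some $j$. For generic $w\in Y$ there is $u\in\C[P^\circ]$ such that $\C(u)$ is the algebraic closure of $\C(\varphi_w)$ in $F$, and $\C(u)\cap\C[P^\circ]=\C[u]$.
\end{Lem}

\begin{proof}
If $Y=Z$, take any $j$. In both cases no point of $\zeta(H_j)$ is orthogonal to all of $Y$. Let $H_j'\subsetneq H_j$ be the set where $P$ or $H_{\rm red}$ is singular. For generic $w$, the hyperplane $w^\perp$ contains neither $\zeta(H_j)$ nor the image of a component of $H_j'$. Its preimage in $H_j$ is nonempty and of pure codimension one, so it contains a point $x\notin H_j'$. The function $\varphi_w$ is indeterminate at $x$.

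Let $C$ be the smooth projective curve whose function field is the algebraic closure of $\C(\varphi_w)$ in $F$. The rational map $P\dashrightarrow C$ is regular on $P^\circ$ and indeterminate at the smooth point $x$. Hence $C\cong\bP^1$. Near $x$, a unit of $\C[P^\circ]$ is a nonvanishing function times a power of the equation of $H_j$, and so it is not indeterminate at $x$. Thus no nonconstant function on $C$ is a unit on $P^\circ$, and the image of $P^\circ$ omits at most one point of $C$. It omits the poles of $\varphi_w$. So the image is an affine line, and we take $u$ to be its coordinate.
\end{proof}

\begin{Pro}\label{pro-decomp}
Suppose that, for generic $w\in Z$, the generic fiber of $\varphi_w$ on $P^\circ$ has $k\ge2$ irreducible components. Then $\varphi=h(s)$, where $h$ is a real polynomial of degree $k$ and $s$ is a Hermitian kernel over a finite extension of $F$.
\end{Pro}

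\begin{proof}
{\em Step 1: a decomposition with variable coefficients.} By Lemma~\ref{lem-stein}, $\varphi_w$ is a polynomial of degree $k$ in a function belonging to the finite-dimensional space $H^0(P,\mathcal O(H))$. We may take the polynomial monic and without a term of degree $k-1$. Such decompositions form an algebraic set that dominates $\ov Z$. So, after enlarging $F$ and changing $P$ accordingly,
\begin{equation}\label{eq-dec}
\varphi=s^k+\sum_{i=2}^kc_is^{k-i},\qquad s\in\C[P^\circ]\otimes\ov F,\quad c_i\in\ov F.
\end{equation}
The $c_i$ are functions of $w$ alone, and we must show that they are constant. With $t=s^*$ we also have
\begin{equation}\label{eq-dec*}
\varphi=t^k+\sum_{i=2}^kc_i^*t^{k-i},
\end{equation}
where the $c_i^*$ are functions of $z$ alone. By \eqref{eq-dec}, $s\in L\otimes\ov F$, where $L\subset\C[P^\circ]$ is the space of functions with a pole of order at most $\mu_j/k$ along each $H_j$.

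{\em Step 2: leading terms along a divisor.} Let $D$ be any prime divisor of $P$, and let $v$ be the order of vanishing along $P\times\ov D$. A kernel with $v\ge0$ restricts to a kernel on $P\times\ov D$, which we call its {\em residue}. Expanding $s$ in a basis of $L$ that contains $1$, we can write $s=\lambda s_1+\beta$, where $\lambda,\beta\in\ov F$, $v(s_1)=0$, and the residue $\sigma\in L\otimes\C(\ov D)$ of $s_1$ is nonconstant in $z$. Since $\sigma$ is transcendental over $\C(\ov D)$,
\begin{equation}\label{eq-gauss}
v\Big(\sum b_is_1^i\Big)=\min v(b_i)\qquad(b_i\in\ov F).
\end{equation}

Choose $\gamma\in\ov F$ with $v(\gamma)=v(\varphi)$. The residue of $\varphi/\gamma$ is $\la z,w(y)\ra$ for $y\in D$, where $w(y)$ is a nonzero multiple of $\zeta(y)$ if $D\not\subset H$, and a nonzero vector on the line $\zeta(y)$ if $D\subset H$. Since $H$ is ample, $D$ meets some $H_j$, at a point $x$ say. The line $\zeta(x)$ is not orthogonal to itself. Letting $y$ tend to $x$, we see that it is not orthogonal to $w(y)$ for generic $y$. So $\la\cdot,w(y)\ra$ has a pole of the full order $\mu_j$ along $H_j$.

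By \eqref{eq-dec} and \eqref{eq-gauss}, $\varphi/\gamma$ is a polynomial of degree $k$ in $s_1$ whose coefficients have $v\ge0$. The two highest are $\lambda^k/\gamma$ and $k\lambda^{k-1}\beta/\gamma$. Since $\sigma$ has a pole of order at most $\mu_j/k$ along $H_j$, the residue of this polynomial still has degree $k$. Hence $kv(\lambda)=v(\varphi)$ and $v(\beta)\ge v(\lambda)$. We may therefore take $\beta=0$ and $\gamma=\lambda^k$. We get $v(c_i)\ge iv(\lambda)$ and
$$\la z,w(y)\ra=\Theta(\sigma),$$
where $\Theta$ is a monic polynomial of degree $k$ over $\C(\ov D)$ without a term of degree $k-1$. If $D\not\subset H$, then $v(\lambda)=0$. Thus {\em the $c_i$ have no poles outside $H$}.

Now let $D\subset H$, so that $v(\lambda)<0$. By \eqref{eq-dec*}, $v(t)=v(\lambda)$, and the residue $\tau$ of $t/\lambda$ satisfies $\tau^k=\Theta(\sigma)$. Fix a generic $y\in D$. The functions $\sigma(\cdot,y)$ and $\tau(\cdot,y)$ are regular on $P^\circ$ and algebraic over $\C(\varphi_{w(y)})$. By Lemma~\ref{lem-stein} they are polynomials $p_1(u)$ and $p_2(u)$ in one function, and $\Theta\circ p_1=p_2^k$. Suppose that $\Theta$ has two distinct roots $x_1,x_2$. Each has multiplicity less than $k$, so all zeros of $p_1-x_1$ and of $p_1-x_2$ are multiple. Then $p_1'$ has at least $\deg p_1$ zeros, which is absurd. So $\Theta(x)=x^k$, and
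\begin{equation}\label{eq-power}
\la z,w(y)\ra=\sigma^k,\qquad\tau=\omega\sigma,
\end{equation}
where $\omega^k=1$ and $\omega$ may depend on $D$.

Note that $\sigma$ has a horizontal zero on $P\times\ov D$. Otherwise, by Lemma~\ref{lem-kernel}(i), the functions $\la\cdot,w(y)\ra$ would all be proportional on $Z$. This is impossible, because $\zeta(D)$ is a positive-dimensional family of lines in the span of $Z$.

{\em Step 3: the coefficients are constant.} Let $2\le j\le k+1$, and suppose that $c_i$ is constant for $i<j$. Fix $D\subset H$ and put
\begin{gather*}
p(x)=x^k+\sum_{2\le i<j}\bar c_ix^{k-i},\qquad R=\sum_{i\ge j}c_i^*t^{k-i},\\
q(x)=x^k+\sum_{i=2}^kc_ix^{k-i}-p(\omega x).
\end{gather*}
Then $q\in\ov F[x]$ has degree at most $k-2$, and \eqref{eq-dec} and \eqref{eq-dec*} give
\begin{equation}\label{eq-q}
q(s)=(t-\omega s)\,b+R,\qquad b=\frac{p(t)-p(\omega s)}{t-\omega s}.
\end{equation}
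Here $b$ is understood as a polynomial in $t$ and $s$. By \eqref{eq-power}, the residue of $b/\lambda^{k-1}$ is $k(\omega\sigma)^{k-1}$.

We claim that $v(q(s))\ge v(R)$. If not, divide \eqref{eq-q} by an element of $\ov F$ of order $v(q(s))$ and take residues. By \eqref{eq-gauss} this gives
$$q_0(\sigma)=\kappa\,\sigma^{k-1},$$
where $q_0\ne0$ is a polynomial of degree at most $k-2$ over $\C(\ov D)$ and $\kappa$ is a kernel on $P\times\ov D$. Along a horizontal zero of $\sigma$ of order $\nu$, the left side has order at most $(k-2)\nu$ and the right side at least $(k-1)\nu$. This contradiction proves the claim.

If $j\le k$, the coefficient of $x^{k-j}$ in $q$ is $c_j$, and $v(R)\ge(k-j)v(\lambda)$. The claim and \eqref{eq-gauss} give $v(c_j)\ge0$. This holds for every $D\subset H$, so $c_j$ has no poles on $P$ and is constant. By induction all the $c_i$ are constant. For $j=k+1$ we have $R=0$, so $q(s)=0$, and \eqref{eq-q} gives $s^*=\omega s$. Multiplying $s$ by a square root of $\omega$ makes it Hermitian. The resulting polynomial $h$ is real, since $s$ and $\varphi$ are real on the diagonal.
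\end{proof}

\begin{Pro}\label{pro-bound}
Suppose that $\varphi=h(s)$ with $s\in\cR(F)$ and $k=\deg h\ge2$. Let $C\subset\C^N$ be the cone over a component of the part of $Z$ at infinity. Then every component of $\{\la z,w\ra=0\}$ in $C\times\ov C$ has multiplicity divisible by $k$. Moreover, $k\le\deg Z$ and $d\ge n(n+1)/2$.
\end{Pro}

\begin{proof}
Let $C$ be the cone over $\zeta(D)$, where $D\subset H$. Take leading terms in $\varphi=h(s)$, first along $P\times\ov D$ and then along $D\times\ov D$. This shows that on $D\times\ov D$ the product $\la w(x),w(y)\ra$ is a $k$th power, up to a factor $f(x)\ov{g(y)}$. So its horizontal multiplicities are divisible by $k$. The map $D\to\zeta(D)$ is generically \'etale, and $\{\la z,w\ra=0\}$ has no vertical component in $C\times\ov C$, since $\la w,w\ra>0$ for $w\ne0$. The first statement follows. Fixing a generic $w$, we get $k\le\deg C\le\deg Z$.

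Since all the components are multiple, the differential of $\la z,w\ra$ in $w$ vanishes on them. That is, for every regular point $w$ of $C$,
\begin{equation}\label{eq-perp}
C\cap w^\perp\subset(T_wC)^\perp.
\end{equation}
Let $Y\subset C$ be an irreducible cone of dimension $j\ge1$, with linear span $V$. The image of $C$ under the orthogonal projection onto $V$ contains $Y$. So the projection has rank at least $j$ at a generic $w\in C$, and such a $w$ is not orthogonal to $Y$. A component of $Y\cap w^\perp$ has dimension $j-1$, and by \eqref{eq-perp} its span has codimension at least $j$ in $V$. By induction, $\dim V\ge j(j+1)/2$. Taking $Y=C$ gives $N\ge m(m+1)/2\ge(n+1)(n+2)/2$, which is the bound on $d$.
\end{proof}

Proposition~\ref{pro-bound} proves the last sentence of Theorem~\ref{thm-main} and shows that roots exist. In Example~\ref{ex-radii}, the part at infinity is a copy of $\bP^n$, on which the Hermitian product is $\la x,y\ra^j(\la x,y\ra+\delta x_1\bar y_1)$. This has a simple factor, so those varieties are not radial.

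\begin{Cor}\label{cor-irred}
Let $s$ be a root of $X$, and let $F$ be any finite extension of $\C(Z)$ with $s\in\cR(F)$. Then, for generic $w$, the generic fiber of $s(\cdot,w)$ on $P^\circ$ is irreducible.
\end{Cor}

\begin{proof}
If it had $l$ components, the generic fiber of $\varphi_w$ would have $l\deg h$ components. By Proposition~\ref{pro-decomp} and the maximality of $\deg h$, we have $l=1$.
\end{proof}

\section{Irreducibility of the Segre family on all covers}\label{sec-prime}

Let $s$ be the root of $X$, with $\varphi=h(s)$. Let $F_0$ be the field generated over $\C(Z)$ by the functions $f_j$ that appear in $s$.

\begin{Thm}\label{thm-prime}
There is a finite set $E_0\subset\mathbb R$ such that, for all $a\in\mathbb R\setminus E_0$ and all finite extensions $F$ of $F_0$, the horizontal divisor of $s-a\in\cR(F)$ is reduced and irreducible.
\end{Thm}

Let $P$ be the variety attached to $F_0$. The kernel $s$ is integral over $\C[\varphi]$, so it is regular on $P^\circ\times\ov{P^\circ}$. On the diagonal it is real, and $|s|\to\infty$ at infinity. Since $P$ is normal and $H$ is connected, $P^\circ$ has only one end. Changing the sign of $s$ if necessary, we may assume that
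\begin{equation}\label{eq-proper}
s(z,z)\to+\infty\quad\text{as }z\to H.
\end{equation}

The function $\la z,\cdot\ra$ is constant on $Z$ for only one point $z$ of the affine span of $Z$. So we can choose a smooth affine open set $U\subset P^\circ$ such that $s(z,\cdot)$ is nonconstant for all $z\in U$. For $a\in\C$ put
$$S_a=\{s=a\}\subset U\times\ov U.$$
This hypersurface has no vertical components.

Call a prime divisor $B\subset U$ {\em bad for $a$} if the horizontal divisor of the restriction of $s-a$ to $B\times\ov U$ is divisible by some integer $l\ge2$. This includes the case in which it is zero. As we shall see, bad divisors are the ones along which branching could split $S_a$.

\begin{Lem}\label{lem-nonreal}
If $a$ is not real, then no divisor is bad for $a$.
\end{Lem}

\begin{proof}
Suppose that $B$ is bad for $a$. The kernel $s-a$ has no zeros on the diagonal. So we may restrict its divisor from $B_{\rm reg}\times\ov U$ to $B_{\rm reg}\times\ov B_{\rm reg}$, and the horizontal part is again divisible by $l$. By Lemma~\ref{lem-kernel}(ii), there is a connected smooth affine variety $B_1$, generically finite over $B$, such that $s-a=\tau^l$ with $\tau$ regular on $B_1\times\ov B_1$. Then
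$$\prod_{\omega^l=1}(\tau-\omega\tau^*)=\tau^l-(\tau^*)^l=\bar a-a$$
is a nonzero constant, so no factor on the left has a zero.

Replacing $(\tau,a)$ by $(\tau^*,\bar a)$ if necessary, we may assume that $\operatorname{Im}\tau^l=c>0$ on the diagonal. The diagonal is connected. After multiplying $\tau$ by an $l$th root of unity, we may therefore assume that $\theta=\arg\tau$ lies in $(0,\pi/l)$ there. The Hermitian kernels
$$\frac{\tau-\tau^*}{2i},\qquad\frac{e^{i\pi/l}\tau^*-e^{-i\pi/l}\tau}{2i}$$
are constant multiples of two of the factors, and they are positive on the diagonal. By Lemma~\ref{lem-kernel}(i) their quotient is $|u|^2$, for a rational function $u$ on $B_1$. On the diagonal,
$$|u|^2=\frac{\sin\theta}{\sin(\pi/l-\theta)},\qquad s=\operatorname{Re}a+c\cot l\theta.$$
Since $\dim B\ge1$, \eqref{eq-proper} shows that $s$ is nonconstant on $B$. Hence $u$ is nonconstant, and therefore unbounded. As $|u|\to\infty$ we have $\theta\to\pi/l$ and $s\to-\infty$. But $s$ is bounded below by \eqref{eq-proper}.
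\end{proof}

\begin{Lem}\label{lem-bad}
Only finitely many $a\in\C$ admit a bad divisor.
\end{Lem}

\begin{proof}
Let $\Sigma\subset U\times\ov U$ be the set where $d_zs=0$, or $d_ws=0$, or $d_zd_ws$ vanishes on $\ker d_zs\times\ker d_ws$. It is Zariski closed. It misses the generic points of the diagonal, where the level sets of $s$ are strictly pseudoconvex.

If $B$ is bad for $a$, then $S_a\cap(B\times\ov U)\subset\Sigma$. Indeed, a horizontal component is multiple in $B\times\ov U$, so $d_ws=0$ on it. By the choice of $U$, a vertical component has the form $B\times\ov{B'}$. If $d_zs$ and $d_ws$ are nonzero at its generic points, their kernels are the tangent spaces of $B$ and $\ov{B'}$, and $d_zd_ws$ vanishes on these.

The map $(z,w)\mapsto(z,s(z,w))$ is dominant, so the image of the complement of $\Sigma$ contains the complement of a hypersurface $T\subset U\times\C$. We have just shown that $B\times\{a\}\subset T$ whenever $B$ is bad for $a$.

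Suppose that infinitely many values $a$ occur. Then one component of $T$ dominates $\C$ and contains $B\times\{a\}$ for infinitely many of them. After a finite base change, the components of its fibers form an algebraic family of prime divisors $B_\gamma\times\{a(\gamma)\}$ over an irreducible curve, with finitely many fibers omitted. For all but finitely many $\gamma$, the horizontal components of $s-a(\gamma)$ on $B_\gamma\times\ov U$ have the same multiplicities as on the geometric generic fiber. Infinitely many $B_\gamma$ are bad, so all but finitely many are. Some of these have non-real $a(\gamma)$, contradicting Lemma~\ref{lem-nonreal}.
\end{proof}

The rest is a monodromy argument, of the kind used by Fried \cite{Fr} for polynomials with separated variables.

\begin{proof}[Proof of Theorem~{\rm\ref{thm-prime}}]
The following hold for all but finitely many $a$.
\begin{enumerate}
\item[(a)] No divisor is bad for $a$.
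\item[(b)] The generic fibers of both projections of $S_a$ are irreducible.
\item[(c)] The number $a$ is a regular value of $s$, and for every connected finite \'etale cover $\tilde U\to U$, the preimage of $S_a$ in $\tilde U\times\ov{\tilde U}$ is connected.
\end{enumerate}
Here (a) is Lemma~\ref{lem-bad}, and (b) follows from Corollary~\ref{cor-irred} and the symmetry $s=s^*$. For (c), recall that $s\colon U\times\ov U\to\C$ is a submersion and a locally trivial topological fibration over the complement of a finite set \cite{V}. Its lift to any finite cover is a fibration over the same connected set. So the number of components in (c) does not depend on $a$ in that set. For generic $a$ it equals one, by Corollary~\ref{cor-irred} applied to $\C(\tilde U)$ and the absence of vertical components.

Fix a real $a$ satisfying (a), (b) and (c). It suffices to treat a Galois extension $F/F_0$. Let $G$ be its group, and realize $F$ by an \'etale $G$-cover $\tilde U\to U'$ of a Zariski open set $U'\subset U$. The manifold $S'=S_a\cap(U'\times\ov{U'})$ is connected. Let $\Gamma\subset G\times G$ be the image of $\pi_1(S')$. We must show that $\Gamma=G\times G$. By (b), both projections $\Gamma\to G$ are onto. Hence
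$$K=\{x\in G:(x,1)\in\Gamma\}$$
is a normal subgroup of $G$.

Let $B$ be a prime divisor of $U$ contained in $U\setminus U'$, and let $x_B\in G$ be the monodromy of a small loop around $B$. Let $C$ be a horizontal component of $s-a$ on $B\times\ov U$, of multiplicity $\mu$. This is the intersection multiplicity of $S_a$ and $B\times\ov U$ along $C$, so a local equation of $B$ vanishes to order $\mu$ along $C$ in $S_a$. Take a small loop in $S'$ around a generic point of $C$. Its first projection winds $\mu$ times around $B$. Its second projection is contractible in $\ov{U'}$, because $C$ dominates $\ov U$. So $x_B^\mu\in K$. By (a), the multiplicities $\mu$ have greatest common divisor one, and therefore $x_B\in K$.

Let $I$ be the normal subgroup generated by all the $x_B$. We have shown that $I\times1\subset\Gamma$. Since $s-a$ is Hermitian, also $1\times I\subset\Gamma$. As $U$ is smooth, $\tilde U/I$ extends to an \'etale cover of $U$. By (c), $\Gamma$ maps onto $G/I\times G/I$. Hence $\Gamma=G\times G$.
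\end{proof}

\section{Proofs of Theorems~\ref{thm-root}, \ref{thm-main} and \ref{thm-rational}}\label{sec-proofs}

With $E_0$ as in Theorem~\ref{thm-prime}, we define
$$E(X)=\{\eps>0:\eps^2\in h(E_0)\}.$$

\begin{proof}[Proof of Theorem~{\rm\ref{thm-root}}]
Put $a=s(p)$ and $a'=s'(p')$. Since $\|z\|^2=h(s)$, the function $s-a$ is a defining function of $M_\eps$ near $p$. Likewise $s'-a'$ defines $M'_{\eps'}$ near $p'$. So \eqref{eq-root} implies that $g$ maps one link into the other.

Conversely, suppose that it does. Let $F$ be the field of meromorphic germs at $p$ generated by $F_0$ and $g^*F_0'$. Proposition~\ref{pro-alg}, applied to $g$ and to $g^{-1}$, shows that $F$ is finite over both of these fields. Apply it once more, with $f$ the inclusion and with $e'$ consisting of the functions $f_j$ and $f_j'\circ g$. We obtain a horizontal prime divisor $S$ over $F$ on which $h(s)=\eps^2$ and $h'(s')=\eps'^2$, where $h'$ is the polynomial attached to $X'$. So $s$ and $s'$ are constant on $S$. Their values are $a$ and $a'$, because $S$ passes through a diagonal point coming from $M_\eps$ near $p$.

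By Theorem~\ref{thm-prime}, $S$ is the whole horizontal divisor of $s-a$, and also of $s'-a'$. Lemma~\ref{lem-kernel}(i) now gives \eqref{eq-root} with $u\in F$. Since $|u|^2$ is, up to sign, a quotient of two defining functions, $u$ is holomorphic and nonzero at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm-main}}]
By the reflection principle of Lewy and Pinchuk \cite{Le,P}, the CR diffeomorphism extends to a biholomorphic germ $g\colon(X,p)\to(X',p')$. Both roots equal $\|z\|^2$. The sign in \eqref{eq-root} is positive, since both Levi forms are. Lemma~\ref{lem-calabi} then shows that $g$ is the restriction of a biholomorphism $\bB_\eps\to\bB_{\eps'}$. The last sentence of the theorem was proved in Proposition~\ref{pro-bound}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm-rational}}]
Let $g$ be the map, with $\|g\|=1$. A smooth CR map between real-analytic strictly pseudoconvex hypersurfaces extends holomorphically near each point of a dense open set \cite{Fo}. Apply Proposition~\ref{pro-alg} near such a point, with $f$ the inclusion and without $e'$. Then $W\to Z$ is generically finite, and by Theorem~\ref{thm-prime} the kernel $r'$ vanishes on the whole horizontal divisor of $r$. So there is a dense Zariski open set $Z_1\subset Z$ whose preimage $W_1\subset W$ is a finite \'etale cover of $Z_1$, and such that $r=0$ implies $r'=0$ on $W_1\times\ov W_1$.

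Take $z\in Z_1\cap\bS_\eps$, and let $(z,y_1)$ and $(z,y_2)$ be points of $W_1$. Then $\la y_i,y_j\ra=1$ for all $i$ and $j$, which forces $y_1=y_2$. So $W\to Z$ is birational, and $g$ agrees with a rational map near our point. After clearing denominators, the identity propagates to the whole connected set by unique continuation for CR functions.
\end{proof}

\section{Large Zariski tangent spaces and proof of Theorem~\ref{thm-tangent}}\label{sec-tangent}

Let $F$ be the field generated by the components of $f$ and $g$. Let $Z$ be the Zariski closure of $f(\Omega)$, and $m=\dim Z\ge n+1$. By Proposition~\ref{pro-alg}, $F$ is finite over $\C(Z)$ and over the field generated by $g$, and the kernels $r=1-\la f,f\ra$ and $r'=1-\la g,g\ra$ have a common horizontal component. It is enough to show that the horizontal divisor of $r$ is reduced and irreducible. The same then holds for $r'$ by symmetry, so $r'=\pm|u|^2r$ by Lemma~\ref{lem-kernel}(i). The sign is positive by pseudoconvexity, and Lemma~\ref{lem-calabi} completes the proof.

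Form $P$ and $\zeta$ from $F$ and $Z$. The elements of $\C[P^\circ]$ are meromorphic on $\Omega$ and integral over $\C[f]$. They are holomorphic because $\Omega$ is normal. So $f$ factors through a holomorphic map $\Omega\to P^\circ$. Let $x\in\Omega$ be a point at which $df$ has rank $e>N-n$, and let $p$ be its image in $P^\circ$.

Let $Y\to P$ be a resolution of singularities. We write $\zeta$ also for the induced map $Y\to\bP^N$. After homogenizing, $r$ is the pullback to $P\times\ov Y$ of the Hermitian form of signature $(1,N)$. This form is nondegenerate on the span of $\zeta(P)$, because $Z$ meets the open ball. Hence the zero divisor of $r$ contains no slice $\{z\}\times\ov Y$ or $P\times\{y\}$, and all its components are horizontal. Suppose that it equals $D_1+D_2$, with $D_1$ and $D_2$ effective and nonzero. Put
$$C_i=\{y\in Y:(p,y)\in D_i\}.$$

We use the theorem of Ramanujam and Samuel \cite[21.14.1]{EGA}: on the product of a normal variety $P$ and a smooth variety $\ov Y$, a Weil divisor that does not contain $\{p\}\times\ov Y$ is Cartier along $\{p\}\times\ov Y$. If $y\in C_1\cap C_2$, it follows that near $(p,y)$ the kernel $r$ is a product of two regular functions vanishing at that point. So $r(\cdot,y)\in\mathfrak m_p^2$. The polar hyperplane of $\zeta(y)$ thus contains the $e$-dimensional affine space $f(x)+\operatorname{im}df_x$. Consequently $\zeta(C_1\cap C_2)$ lies in a projective subspace $\Lambda$, possibly empty, of dimension
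$$N-e-1\le n-2\le m-3.$$

A generic subspace $L\subset\bP^N$ of codimension $m-2$ misses $\Lambda$. By Bertini's theorem, its preimage $Y_L\subset Y$ is an irreducible surface with two-dimensional image. The set $(C_1\cup C_2)\cap Y_L$ is the preimage in $Y_L$ of a hyperplane, so it is connected \cite[\S3.3]{La}.

Both sets $C_i\cap Y_L$ are nonempty. Indeed, $D_i$ is horizontal, so its fiber over a generic point of $P$ has an image of dimension $m-1$ in $\bP^N$, and this image meets $L$. The projection $D_i\cap(P\times\ov Y_L)\to P$ is thus dominant and proper, and its image contains $p$. It follows that $C_1\cap C_2$ meets $Y_L$. This contradicts $L\cap\Lambda=\emptyset$ and proves Theorem~\ref{thm-tangent}.\qed

\end{document}
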